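# Lott's vanishing theorem for harmonic spinors, by convexity in a lens

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved that a complete spin manifold with a conformal boundary component has no nonzero $L^2$ harmonic spinors. His proof extends the spinor across the boundary as a weak solution and applies Aronszajn's unique continuation theorem. We give a direct proof that needs no extension and no unique continuation theorem. It uses integration by parts on a ball and the convexity of a function of one variable.

## 1. Introduction

We prove the main theorem of [Lo] in its full generality.

**Theorem** (Lott [Lo, Theorem 1]). *Let $(M,g)$ be a complete connected Riemannian spin manifold of dimension $n\ge 2$. Suppose that $M$ is the interior of a manifold $N$ with nonempty boundary, and that $g=e^{2\sigma}h$ with $\sigma\in C^\infty(M)$, where*

- *$h$ extends to a smooth Riemannian metric on $N$, and*
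- *$e^{-\sigma}$ extends to a locally Lipschitz function on $N$.*

*Then the Dirac operator $D_g$ has trivial $L^2$ kernel.*

Neither $N$ nor $\partial N$ is assumed compact.

### Previous work

Lott first uses conformal covariance to pass from $g$ to $h$. He then takes four steps.

1. He attaches a collar to $N$ and extends $h$ over it.
2. He shows, by estimating boundary terms in Fermi coordinates, that the spinor extended by zero is a weak solution.
3. He applies elliptic regularity across $\partial N$.
4. He applies Aronszajn's unique continuation theorem [Ar], in its version for systems, to the square of the Dirac operator.

Most of the difficulty lies in the theorem quoted in step 4. The simplest complete proof I know of replaces that theorem by the first-order argument of Booss-Bavnbek and Wojciechowski [BW, Chapter 8]; see [BMW, §2] for a survey. That argument uses Gårding's inequality, a Carleman estimate on thin geodesic annuli, a cutoff, and a continuation argument. It starts from a solution vanishing on an open set, so steps 1–3 are still needed.

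A. and S. Moroianu [MM] exclude all real $L^2$ eigenvalues by a different method. They require $h$ to be a product near the boundary and $\sigma$ to depend there only on the distance to the boundary. They also finish by quoting unique continuation.

### What is new

We keep the conformal change. **Steps 1–4, together with the proof of the unique continuation theorem, are replaced by one elementary lemma, applied once.** The argument handles only smooth spinors on compact subsets of $M$.

To show that the spinor vanishes at a point $q$, we take a disc close to $\partial N$ and push it past $q$ while holding its rim fixed. The moving disc sweeps out a lens. Because the rim does not move, the Dirac equation becomes an evolution equation for which integration by parts on the disc has no boundary terms. The squared norm of the spinor on the disc, multiplied by a suitable weight, is then convex. The lens need not be small, so no local-to-global step is required.

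The ingredients have classical sources. The convexity computation is a form of the method of Agmon and Nirenberg [AN], used for Dirac operators on closed hypersurfaces in [KM, §7]. Payne [Pa] applied logarithmic convexity to second-order elliptic Cauchy problems. Lenses come from Holmgren's uniqueness theorem and its global form due to John [Jo]. The contribution here is to run the convexity argument on a lens, where it proves Lott's theorem directly.

We use two standard facts, both also used in [Lo]. First, solutions of $D_g\psi=0$ are smooth in $M$. Second, under the natural fibrewise isometry of the spinor bundles [Hi],

$$
D_g=e^{-(n+1)\sigma/2}\,D_h\,e^{(n-1)\sigma/2}. \tag{1}
$$

## 2. The lens lemma

Let $B$ be the closed unit ball in $\mathbb R^{n-1}$. Put
$$
Q=[0,2]\times B,\qquad w(x)=1-|x|^2,
$$
and write $(t,x)$ for points of $Q$. Let $h$ be a smooth metric on $Q$ and $E$ a finite-dimensional real inner product space. (For complex spinors, take the real part of the Hermitian product.) Consider an operator on $E$-valued functions of the form

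$$
D=c(dt)\,\partial_t+\sum_j c(dx^j)\,\partial_j+c_0 . \tag{2}
$$

We assume that its matrix coefficients are smooth on $Q$, and that $c(\xi)$ is linear in the covector $\xi$, is skew-symmetric, and satisfies $c(\xi)^2=-|\xi|_h^2$.

**Lemma.** *Let $\phi:(0,2]\times B\to E$ be smooth, with*
$$
D\phi=0\qquad\text{and}\qquad \int_Q t^{-1}|\phi|^2\,dt\,dx<\infty .
$$
*Then $\phi=0$ on the lens $\Lambda=\{0<t<w(x)/2\}$.*

**Proof.** For $0<\varepsilon\le1$, define a smooth function on $[0,1]\times B$ by
$$
U(s,x)=\phi(\varepsilon+s\,w(x),\,x).
$$
A prime denotes $\partial_s$. All coefficients below are smooth functions of $(\varepsilon,s,x)$ on the compact set $[0,1]^2\times B$, including at $\varepsilon=0$. Hence all constants are independent of $\varepsilon$ and $s$.

**Step 1: the evolution equation.** Put $X_j=w\,\partial_j$, $\;w_j=\partial_jw$ and $\theta=dt-s\,dw$. The chain rule gives $w\,\partial_t\phi=U'$ and $w\,\partial_j\phi=X_jU-s\,w_jU'$. So the equation $wD\phi=0$ reads
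$$
c(\theta)\,U'+\sum_j c(dx^j)X_jU+w\,c_0U=0 .
$$
Write $dx^j=\alpha_j\theta+\xi_j$, with $\alpha_j$ real and $\xi_j\perp_h\theta$. Multiplying by $c(\theta)/|\theta|^2$ gives
$$
U'=LU,\qquad L=\sum_j(\beta_j-\alpha_j)X_j+(\text{order }0),\qquad \beta_j=\frac{c(\theta)c(\xi_j)}{|\theta|^2}.
$$
Since $c(\theta)$ anticommutes with each $c(\xi_j)$,

$$
\beta_j^*=-\beta_j,\qquad \beta_i\beta_j+\beta_j\beta_i=-2k_{ij},\qquad\text{where }\ k_{ij}=\frac{\langle\xi_i,\xi_j\rangle}{|\theta|^2}. \tag{3}
$$

The covectors $\theta,dx^1,\dots,dx^{n-1}$ form a basis, so the $\xi_j$ are independent and the matrix $(k_{ij})$ is positive definite.

**Step 2: a differential inequality.** For smooth functions $B\to E$, set
$$
(u,v)=\int_B\langle u,v\rangle\,w\,dx,\qquad \|u\|^2=(u,u),\qquad \|u\|_1^2=\|u\|^2+\sum_j\|X_ju\|^2 .
$$
Because $w=0$ on $\partial B$, integration by parts gives $X_j^*=-X_j-2w_j$, with no boundary condition on $u$ or $v$. The symmetric and skew parts of $L$ are therefore
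$$
S=\sum_j\beta_jX_j+(\text{order }0),\qquad A=-\sum_j\alpha_jX_j+(\text{order }0).
$$

Let $\mathcal P$ be the class of operators $\sum_j p_jX_j+p_0$ with smooth matrix coefficients. Each $P\in\mathcal P$ satisfies $|(Pu,u)|\le C_P\|u\|_1\|u\|$. We have $S'\in\mathcal P$ and $[X_i,X_j]=w_iX_j-w_jX_i\in\mathcal P$. Thus, in a product of two elements of $\mathcal P$, the $X_j$ commute with each other and with the coefficients, up to an error in $\mathcal P$. As the $\alpha_j$ are scalars and the $\beta_j$ satisfy (3), this gives

$$
[S,A]\in\mathcal P,\qquad S^2-\sum_{i,j}X_i^*k_{ij}X_j\in\mathcal P. \tag{4}
$$

The second relation and the positivity of $(k_{ij})$ yield $\|u\|_1^2\le C_1\big(\|Su\|^2+\|u\|_1\|u\|\big)$, and hence

$$
\|u\|_1\le C_2\big(\|Su\|+\|u\|\big). \tag{5}
$$

Now let $F(s)=\|U(s,\cdot)\|^2$. From $U'=SU+AU$ we get $F'=2(SU,U)$ and
$$
F''=2(S'U,U)+4(SU,\,SU+AU)=4\|SU\|^2+2\big((S'+[S,A])U,\,U\big).
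$$
Write $a=\|SU\|$ and $b=\|U\|$. By (4) and (5), there is a constant $C>0$ such that

$$
F=b^2,\qquad |F'|\le 2ab,\qquad F''\ge 4a^2-4C\,b(a+b). \tag{6}
$$

**Step 3: convexity.** Put $\lambda=2C+1$ and $f(s)=\tau e^{-\lambda s}$, where $\tau>0$. Using (6) and completing the square,
$$
\begin{aligned}
e^{-f}(e^fF)''&=F''-2\lambda fF'+\lambda^2(f^2+f)F\\
&\ge\big(2a-(\lambda f+C)b\big)^2+\big(\lambda f-C^2-4C\big)b^2 .
\end{aligned}
$$
So $e^fF$ is convex on $[0,1]$ whenever $\tau\ge\tau_0:=e^\lambda(C^2+4C)/\lambda$.

For $0\le s\le\frac12$, the value of this nonnegative convex function at $s$ is at most the sum of its values at $0$ and $s+\frac12$. With $\delta=e^{-\lambda/2}-e^{-\lambda}>0$, it follows that
$$
F(s)\le e^{\tau}F(0)+e^{-\delta\tau}F(s+\tfrac12).
$$
Integrate over $0\le s\le\frac12$, using $w\,ds\,dx=dt\,dx$ and $w\le 1$:

$$
\int_{\{\varepsilon<t<\varepsilon+w/2\}}|\phi|^2\,dt\,dx\;\le\; e^{\tau}\int_B|\phi(\varepsilon,x)|^2\,dx\;+\;e^{-\delta\tau}\int_Q|\phi|^2\,dt\,dx . \tag{7}
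$$

The last integral is finite by hypothesis. Since $\int_0^1dt/t=\infty$, the hypothesis also provides a sequence $\varepsilon_i\to0$ with $\int_B|\phi(\varepsilon_i,x)|^2dx\to0$. Applying Fatou's lemma to (7) along this sequence gives
$$
\int_\Lambda|\phi|^2\le e^{-\delta\tau}\int_Q|\phi|^2\qquad\text{for every }\tau\ge\tau_0 .
$$
Letting $\tau\to\infty$ proves the lemma. ∎

## 3. Proof of the theorem

Let $\psi$ be an $L^2$ solution of $D_g\psi=0$, and put $\phi=e^{(n-1)\sigma/2}\psi$. By (1) and $d\mathrm{vol}_g=e^{n\sigma}d\mathrm{vol}_h$,

$$
D_h\phi=0,\qquad \int_M e^{\sigma}|\phi|^2\,d\mathrm{vol}_h=\int_M|\psi|^2\,d\mathrm{vol}_g<\infty . \tag{8}
$$

Fix any $q\in M$. There is a boundary chart of $N$ containing a copy of $Q$, with $Q\cap\partial N=\{t=0\}$ and $q=(\frac14,0)$. To obtain it, rescale any boundary chart so that it contains $Q$. Then compose with a compactly supported diffeomorphism of $M$ carrying $(\frac14,0)$ to $q$. Such diffeomorphisms act transitively, because their orbits are open and $M$ is connected.

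Choose a smooth oriented $h$-orthonormal frame on $Q$. Over the contractible set $Q\cap M$ it lifts to the spin structure and trivializes the spinor bundle isometrically. In this trivialization $D_h$ has the form (2). Its coefficients are built from the frame and its connection forms, so they are smooth on all of $Q$.

The function $e^{-\sigma}$ vanishes at $t=0$. Otherwise some segment $t\mapsto(t,x)$ would leave every compact subset of $M$ in finite $g$-length, contradicting completeness. Since $e^{-\sigma}$ is Lipschitz on the compact set $Q$, we have $e^{-\sigma}\le Kt$ there for some $K$. Thus (8) gives
$$
\int_Q t^{-1}|\phi|^2\,dt\,dx<\infty .
$$
The point $q=(\frac14,0)$ lies in $\Lambda$, so the lemma gives $\phi(q)=0$. As $q$ was arbitrary, $\psi=0$. ∎

## 4. Unique continuation as a consequence

Every proof of the theorem must contain or quote an argument of unique continuation strength, for the following reason.

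Let $\phi$ be a harmonic spinor on a closed connected spin manifold $(Z,h)$ of dimension $n\ge2$, and suppose that $\phi$ vanishes near a small closed ball. Let $N$ be the complement of the open ball, and let $\rho$ be a boundary defining function on $N$. The metric $g=\rho^{-2}h$ satisfies the hypotheses of the theorem. The spinor $\rho^{(n-1)/2}\phi$ is $g$-harmonic and compactly supported in the interior of $N$, so it is zero.

Thus the theorem implies weak unique continuation for harmonic spinors on closed manifolds. In Lott's proof unique continuation is an input; here it follows from the same computation (6) that handles the boundary.
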